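# Exact conditions for almost sure asymptotic normality of generalized posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized posterior combines a prior with an exponentiated empirical loss. Miller (2021) proved that it is almost surely asymptotically normal when the empirical loss has uniformly bounded third derivatives. For non-smooth losses, the general results available give convergence only in probability. In this article, we determine when the almost sure statement holds. For i.i.d. data and losses with a square-integrable local Lipschitz constant, the rescaled posterior density converges almost surely, in total variation and locally uniformly, if and only if a deterministic series test is passed. For convex losses, the same test characterizes total variation convergence alone, and it is passed whenever the expected loss is twice continuously differentiable. It can fail under the usual hypotheses for convergence in probability, even for the median. For standard posteriors, we prove that identifiability and differentiability in quadratic mean with nonsingular information give almost sure asymptotic normality at prior-almost every parameter, for every prior density.

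## 1. Introduction

Many inferential procedures replace the negative log-likelihood by an empirical loss $nf_n$ and report the generalized posterior $\pi_n(\theta)\propto e^{-nf_n(\theta)}\pi(\theta)$. Miller (2021, Theorems 4 and 5) proved a Bernstein–von Mises (BvM) theorem and a Laplace approximation for such distributions. His conditions can be checked along almost every data sequence, so the conclusions hold almost surely. However, they require a cubic bound on the remainder of a quadratic expansion of $f_n$. This excludes quantile regression, the hinge loss, and all other piecewise linear losses.

Non-smooth losses are covered by theorems on convergence in probability (Kleijn and van der Vaart, 2012; Brunel, 2026; Tanaka, 2026). Almost sure convergence is harder for a specific reason. The center of the posterior makes excursions of order $\sqrt{\log\log n}$ posterior standard deviations, whereas a local asymptotic expansion controls only a bounded number of them.

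In this article, we give criteria for arbitrary sequences of posteriors (Section 2) and a necessary and sufficient condition for almost sure convergence with i.i.d. data (Section 3). We apply these to non-smooth and convex losses (Section 4) and to standard posteriors under differentiability in quadratic mean (Section 5). Section 6 compares the results with previous work.

### 1.1 Novelty and overview of the results

The main result is Theorem 4. It assumes no differentiability of the loss and no correctness of a model, and its condition is both necessary and sufficient. To our knowledge, it is the first such characterization of the almost sure BvM property.

The most desirable statement would be that the usual hypotheses for convergence in probability already give almost sure convergence. This is false (Examples 7 and 10), but we prove that it becomes true in two broad settings.

- For convex losses, it is enough that the loss be locally square-integrable and its expectation be $C^2$ (Theorem 6). The second moment cannot be replaced by any lower moment (Example 8).
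- For correctly specified models, it is enough to discard a null set of parameters (Theorem 9). One can then also drop the assumptions of uniformly consistent tests and a continuous prior.

Two limitations should be stated. The probabilistic results concern i.i.d. data; dependent data are covered only through the deterministic Theorems 1 and 2. Also, for non-convex losses, Theorem 4 characterizes total variation convergence together with locally uniform convergence of the density. We do not characterize total variation convergence alone in that case.

## 2. Asymptotic normality and the Laplace approximation

Let $\Theta\subseteq\mathbb R^D$, let $\pi$ be a probability density on $\Theta$, and let $f_n:\Theta\to\mathbb R$. When $z_n=\int e^{-nf_n}\pi<\infty$, put $\pi_n=e^{-nf_n}\pi/z_n$ and let $\Pi_n$ be the corresponding measure. Let $H$ be positive definite and let $\varphi_H$ be the $\mathcal N(0,H^{-1})$ density. Given centers $\theta_n$, let $q_n$ be the density of $\sqrt n(\theta-\theta_n)$ under $\Pi_n$. We consider three conclusions:

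$$\int|q_n-\varphi_H|\to0,\tag{2.1}$$

$$q_n\to\varphi_H\ \text{ uniformly on compact sets},\tag{2.2}$$

$$z_n\sim e^{-nf_n(\theta_n)}\,\pi(\theta_0)\,(2\pi/n)^{D/2}(\det H)^{-1/2}.\tag{2.3}$$

If $\theta_n\to\theta_0$ and $\pi$ is continuous and positive at $\theta_0$, then (2.3) is just (2.2) at the origin.

The first theorem characterizes (2.1) without reference to a mode or a derivative.

**Theorem 1.** *Let $\pi_n$ be any probability densities on $\mathbb R^D$, and let $\tilde q_n$ be the density of $\sqrt n\,\theta$ when $\theta\sim\pi_n$. Let $U_n,U_n'\sim\tilde q_n$ and $V\sim\mathcal N(0,I)$ be independent. There are centers for which (2.1) holds if and only if*

1. *the sequence $U_n-U_n'$ is tight, and*
2. *for some measurable $a_n:\mathbb R^D\to\mathbb R^D$,*
$$\log\frac{\tilde q_n(U_n+V)}{\tilde q_n(U_n)}-a_n(U_n)^{\mathsf T}V+\tfrac12V^{\mathsf T}HV\to0\quad\text{in probability.}$$

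The second theorem is more concrete and gives all three conclusions.

**Theorem 2.** *Let $\theta_n\to\theta_0\in\Theta^\circ$, let $\pi$ be continuous and positive at $\theta_0$, and suppose $\Pi_n(B_\delta(\theta_0))\to1$ for all $\delta>0$. Suppose that for each $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$,*
$$\big|f_n(\theta_n+w)-f_n(\theta_n)-\tfrac12w^{\mathsf T}Hw\big|\le\varepsilon\,(n^{-1}+|w|^2)\qquad(|w|\le\delta).\tag{2.4}$$
*Then (2.1), (2.2) and (2.3) hold.*

Both proofs are in Section S1. The hypotheses of Miller's Theorems 4 and 5 imply those of Theorem 2. The term $n^{-1}$ in (2.4) allows $f_n$ to have kinks. Theorem 2 itself is elementary; the substance lies in deciding when (2.4) holds almost surely.

## 3. An exact criterion for almost sure convergence

We write $Pg=\int g\,dP$, and $\|\cdot\|_2$ for the norm of $L^2(P)$.

**Condition 3.** The data $X_1,X_2,\ldots$ are i.i.d. with law $P$, and $f_n(\theta)=\frac1n\sum_{i\le n}\ell_\theta(X_i)$, where $\ell_\theta(x)$ is jointly measurable and normalized so that $\ell_{\theta_0}=0$. For a closed ball $K\subseteq\Theta^\circ$ centered at $\theta_0$:

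1. $|\ell_\theta(x)-\ell_{\theta'}(x)|\le G(x)|\theta-\theta'|$ for $\theta,\theta'\in K$, where $PG^2<\infty$.
2. $f(\theta):=P\ell_\theta$ is positive on $K\setminus\{\theta_0\}$, and $f(\theta_0+w)=\frac12w^{\mathsf T}Hw+o(|w|^2)$ with $H$ positive definite.
3. $\pi$ is continuous and positive at $\theta_0$. Almost surely, $z_n<\infty$ eventually and $\Pi_n(K)\to1$.

Parts 1 and 2 are standard in M-estimation (van der Vaart, 1998, Theorem 5.23), except that we do not ask $\ell$ to be differentiable at $\theta_0$. The requirement $\Pi_n(K)\to1$ is necessary for the conclusions. It follows from Miller's separation condition and is automatic for convex losses. We let $\theta_n$ be the lexicographically first minimizer of $f_n$ on $K$.

The criterion asks how far $P$ must be perturbed before the expected loss stops looking quadratic near its own minimizer. Let $\mathcal Q$ be the set of laws $Q=(1+g)P$ with $Pg=0$ and $|g|\le\frac12$. For $Q\in\mathcal Q$, put $\chi(Q)=\|g\|_2$ and $f_Q(\theta)=Q\ell_\theta$. The *defect* of $Q$ at level $k$ is
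$$d_k(Q)=\sup\Big|4^k\big(f_Q(c+2^{-k}x)-f_Q(c)\big)-\tfrac12x^{\mathsf T}Hx\Big|,$$
where $c$ ranges over the minimizers of $f_Q$ on $K$, and $|x|\le1$ with $c+2^{-k}x\in K$. With $\inf\emptyset=\infty$, define
$$\Lambda_k(\varepsilon)=\inf\{4^k\chi(Q)^2:\ Q\in\mathcal Q,\ d_k(Q)>\varepsilon\}.$$

**Theorem 4.** *Under Condition 3, the following are equivalent.*

*(a) For every $\varepsilon>0$, $\ \sum_k\exp(-\varepsilon\Lambda_k(\varepsilon))<\infty$.*

*(b) The hypotheses of Theorem 2 hold almost surely.*

*(c) Conclusions (2.1), (2.2) and (2.3) hold almost surely.*

*If (a) fails, then (2.2) fails almost surely. If (a) fails and each $\theta\mapsto\ell_\theta(x)$ is convex on $K$, then almost surely (2.1) fails for every choice of centers.*

The proof is in Section S2. Informally, a sample of size $4^k$ imitates $Q$ with probability about $\exp(-4^k\chi(Q)^2/2)$, so (a) is a Borel–Cantelli condition over dyadic blocks. No particular constant appears in the exponent, because a defect at one sample size remains visible, in weaker form, at any fixed fraction of that sample size.

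## 4. Applications to generalized posteriors

For a function $\phi$, write $\Delta\phi(\theta,v)=\phi(\theta+v)+\phi(\theta-v)-2\phi(\theta)$. Theorems 5 and 6 are proved in Section S3.

### 4.1 Non-smooth losses

**Theorem 5.** *Assume Condition 3, and suppose $f$ is $C^2$ near $\theta_0$. Then (2.1)–(2.3) hold almost surely if either of the following holds as $v\to0$, uniformly for $\theta$ near $\theta_0$:*

1. $P|\Delta\ell(\theta,v)|=O(|v|^2)$;
2. $\|\Delta\ell(\theta,v)\|_2=o\big(|v|/\sqrt{\log\log(1/|v|)}\big)$.

Case 1 holds for any difference of two convex losses whose expectations have bounded Hessians. Case 2 asks for only an iterated logarithm beyond the bound $2|v|\,\|G\|_2$ that Condition 3 already supplies.

### 4.2 Convex losses

For convex losses, the test can be expressed through $f$ alone. Let $R_k(\varepsilon)$ be the infimum of $2^k|\theta-\theta_0|$ over all $\theta$ such that
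$$|4^k\Delta f(\theta,2^{-k}v)-v^{\mathsf T}Hv|>\varepsilon\quad\text{for some }|v|\le1\text{ with }\theta\pm2^{-k}v\in K.$$

**Theorem 6.** *Let the data be i.i.d., let $\Theta$ be open and convex, and let each $\theta\mapsto\ell_\theta(x)$ be convex, with $\ell_{\theta_0}=0$. Suppose $P\ell_\theta^2<\infty$ for $\theta$ near $\theta_0$, that $f(\theta_0+w)=\frac12w^{\mathsf T}Hw+o(|w|^2)$ with $H$ positive definite, and that $\pi$ is continuous and positive at $\theta_0$. Then Condition 3 holds for small $K$. Moreover, (2.1)–(2.3) hold almost surely if*
$$\sum_k\exp(-\varepsilon R_k(\varepsilon)^2)<\infty\quad\text{for all }\varepsilon>0,\tag{4.1}$$
*and in particular if $f$ is $C^2$ near $\theta_0$.*

*Conversely, the gradient $\dot\ell_{\theta_0}$ exists $P$-almost surely. If its covariance matrix is nonsingular and (4.1) fails, then almost surely (2.1) fails for every choice of centers.*

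For example, consider quantile regression of $Y$ on $Z$ with $\mathrm E|Z|^2<\infty$ and a bounded conditional density $p(y\mid z)$ that is continuous in $y$. Then $f''(\theta)=\mathrm E[p(\theta^{\mathsf T}Z\mid Z)ZZ^{\mathsf T}]$ is continuous. Hence (2.1)–(2.3) hold almost surely whenever this matrix is nonsingular at the minimizer of $f$.

### 4.3 Sharpness

**Example 7 (the median).** Fix $a>0$. For $k\ge k_1$, with $k_1$ large, put $b_k=(\log k)^a$ and $J_k=2^{-k}[b_k,b_k+2]$. These intervals are disjoint, and their union $J$ has Lebesgue density zero at the origin. Let $P$ have median $0$ and density $(1+\mathbf 1_J)/2$ near $0$. Take $\ell_\theta(x)=|x-\theta|-|x|$ and a standard normal prior.

Then $H=1$, and (2.1) holds in probability for every $a>0$ (for instance, by Tanaka, 2026, Theorem 1). We claim that *it holds almost surely if $a>1/2$, and almost surely fails if $a\le1/2$.* Near the origin,
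$$4^k\Delta f(\theta,2^{-k}v)-v^2=4^k\int_J(2^{-k}|v|-|t-\theta|)_+\,dt.$$
Taking $\theta$ to be the midpoint of $J_k$ gives $R_k(\varepsilon)\le b_k+1$ for $\varepsilon<1$. In the other direction, choose $m$ with $2^{1-m}\le\varepsilon$. The intervals $J_i$ with $i>k+m$ contribute at most $\varepsilon$, and the others lie to the right of $2^{-k-m}b_k$. Thus $R_k(\varepsilon)\ge2^{-m}b_k-1$ for large $k$. So (4.1) holds exactly when $a>1/2$, and Theorem 6 gives the claim.

**Example 8 (second moments).** Let $P$ have density $|x|$ on $[-1,1]$, let $\ell_\theta(x)=(\theta/x-1)_+$, and let the prior be uniform on $(-1,1)$. The loss is convex, $f(\theta)=\theta^2/2$, and $\dot\ell_0=0$. The Lipschitz constant $1/|x|$ has all moments of order less than two.

With probability tending to $1/e$, no observation lies in $[-n^{-1/2},n^{-1/2}]$. The posterior density is then constant and maximal on that interval, so (2.1) fails even in probability. Thus the moment assumption in Theorem 6 can neither be lowered nor be imposed only on the gradient at $\theta_0$.

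## 5. Applications to standard posteriors

Let $p_\theta(x)$ be jointly measurable probability densities with respect to a sigma-finite measure $\mu$ on a standard Borel space, and put $s_\theta=\sqrt{p_\theta}$. The model is *differentiable in quadratic mean* (DQM) at $\theta$ if
$$s_{\theta+h}=s_\theta+\tfrac12h^{\mathsf T}S_\theta\,s_\theta+o(|h|)\quad\text{in }L^2(\mu)$$
for some score function $S_\theta$. The Fisher information is $I_\theta=P_\theta S_\theta S_\theta^{\mathsf T}$. The log-likelihood need not be Lipschitz, or even finite.

**Theorem 9.** *Let $\Theta\subseteq\mathbb R^D$ be open and let $\theta\mapsto P_\theta$ be one-to-one. Suppose the model is DQM with nonsingular $I_\theta$ at Lebesgue-almost every $\theta$. Let the prior $\Pi$ have any Lebesgue density. Then for $\Pi$-almost every $\theta_0$, if the data are i.i.d. from $P_{\theta_0}$, almost surely there are centers for which the posterior satisfies (2.1) with $H=I_{\theta_0}$.*

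The proof, in Section S4, uses Theorem 1. The exceptional set cannot be removed.

**Example 10.** Take $J$ from Example 7 with $a<1/2$. Put $m(\theta)=\int_0^\theta(1+\mathbf 1_J)$ and $P_\theta=\mathcal N(m(\theta),1)$, with the uniform prior on $(-1,1)$. At $\theta_0=0$ the model is DQM with $I_0=1$, and uniformly consistent tests exist. So (2.1) holds in probability (van der Vaart, 1998, Theorem 10.1).

Let $A_k$ be the event that $\bar X_{4^k}$ is within $2^{-k}$ of the midpoint of $m(J_k)$. On $\{|\bar X_{4^{k-1}}|\le2^{-k}\}$, an event of fixed positive probability, $A_k$ has conditional probability at least $ce^{-Cb_k^2}$ given the first $4^{k-1}$ observations. These bounds are not summable. By Lemma S2 below and the Hewitt–Savage law, $A_k$ occurs infinitely often almost surely.

On $A_k$, the posterior of $2^k\theta$ at $n=4^k$ gives mass bounded away from zero to $2^kJ_k$, an interval of length two. On that interval it is proportional to a normal density of variance $1/4$. Hence (2.1) almost surely fails for every choice of centers.

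## 6. Previous work

### 6.1 Almost sure results

The closest work is Miller (2021), who, like Chen (1985), treats deterministic sequences of posteriors. Miller raises the question of using DQM-like conditions while retaining almost sure convergence. Theorem 4 addresses this for Lipschitz losses and Theorem 9 for likelihoods. His theorems also cover dependent data and certain smooth losses having only first moments. Those cases fall under Theorem 2 but not Theorem 4.

Almost sure expansions for M-estimators are known under sufficient conditions that involve additional moments or rates; see Niemiro (1992) and He and Wang (1995). Theorem 6 needs only a second moment and continuity of $f''$.

### 6.2 Convergence in probability

The DQM theory is due to Le Cam (1970); see also Le Cam and Yang (2000). Kleijn and van der Vaart (2012) treat misspecification, and Chernozhukov and Hong (2003) treat general criterion functions using an in-probability analogue of (2.4). Ghosal et al. (1995) characterize posterior convergence through the limiting likelihood ratio process, in the framework of Ibragimov and Has'minskii (1981).

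Recently, Brunel (2026) proved BvM theorems for log-concave posteriors with a $C^2$ expected loss, including boundary cases that we do not consider. Tanaka (2026) treats convex Lipschitz losses with $2+\delta$ moments, and Nava and Sigrist (2026) justify Laplace approximations for quantile regression. The limit theorems in these three papers hold in probability.

### 6.3 Proof techniques

The form of test (a) follows Prokhorov's (1959) criterion for the strong law. Comparing a sample with deterministic perturbations of $P$ is the idea behind Strassen's (1964) law of the iterated logarithm. We carry out that comparison by a minimax argument, and prove necessity by a change of measure.

Theorem 9 combines Doob's (1949) martingale method with the square function and distance integral estimates of Marcinkiewicz, Stein and Zygmund (Stein, 1970, Chapter VIII). The use of Hellinger affinities to control tails is as in Ibragimov and Has'minskii (1981).

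# Supplementary material

## S1. Proofs of asymptotic normality results

**Proof of Theorem 1.** Suppose (2.1) holds, and put $m_n=\sqrt n\,\theta_n$. Then $U_n-m_n$ converges in total variation, which gives condition 1. Also, $\tilde q_n(m_n+\cdot)\to\varphi_H$ in measure, and $U_n-m_n+V$ converges in total variation to an absolutely continuous law. This gives condition 2 with $a_n(u)=-H(u-m_n)$.

Conversely, assume conditions 1 and 2. For some $R$ there are points $c_n$ with $\mathbb P(|U_n-c_n|\le R)\ge\frac12$. Then $\mathbb P(|U_n-c_n|>R+R')\le2\,\mathbb P(|U_n-U_n'|>R')$. After translating, we may therefore assume that $U_n$ is tight.

By condition 2, there are sets $E_n\subseteq\{\tilde q_n>0\}$ with $\mathbb P(U_n\in E_n)\to1$ and the following property. For every bounded sequence $u_n\in E_n$, we have $\tilde q_n/\phi_n\to1$ locally in Lebesgue measure, where
$$\phi_n(x)=\tilde q_n(u_n)\exp\big\{a_n(u_n)^{\mathsf T}(x-u_n)-\tfrac12(x-u_n)^{\mathsf T}H(x-u_n)\big\}.$$
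Fix one such sequence, and write $\phi_n=A_n\varphi_H(\cdot-m_n)$.

If another bounded sequence $u_n'\in E_n$ gives $\phi_n'$, then $\log(\phi_n'/\phi_n)$ is affine and tends to zero locally in measure, hence locally uniformly. Since $\phi_n'(u_n')=\tilde q_n(u_n')$, it follows that $\tilde q_n/\phi_n\to1$ uniformly on $E_n\cap B_M(0)$ for each $M$. Therefore
$$\tilde q_n(U_n)/\phi_n(U_n)\to1\quad\text{in probability}.$$
In particular, for some $M$, we have $\int_{B_M(0)}\phi_n\ge\frac12$ eventually.

Suppose $|m_n|\to\infty$ along a subsequence. On bounded sets, $\nabla\log\phi_n=Hm_n+O(1)$. Hence $\phi_n\to\infty$ uniformly on the unit ball centered at $(M+2)Hm_n/|Hm_n|$. This contradicts $\int\tilde q_n=1$, so $m_n$ is bounded.

Consequently, $\tilde q_n/\phi_n\to1$ in probability under both $\tilde q_n$ and $\varphi_H(\cdot-m_n)$. It follows that $A_n\to1$ and $\int|\tilde q_n-\varphi_H(\cdot-m_n)|\to0$. ∎

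**Proof of Theorem 2.** Put
$$F_n(x)=n\big(f_n(\theta_n+x/\sqrt n)-f_n(\theta_n)\big).\tag{S1.1}$$
By (2.4), $F_n(x)\to\frac12x^{\mathsf T}Hx$ locally uniformly. For small $\delta$ and large $n$, we also have
$$e^{-F_n(x)}\pi(\theta_n+x/\sqrt n)\le Ce^{-x^{\mathsf T}Hx/4}\qquad(|x|<\delta\sqrt n).$$
By dominated convergence,
$$n^{D/2}e^{nf_n(\theta_n)}z_n\,\Pi_n(B_\delta(\theta_n))\to\pi(\theta_0)(2\pi)^{D/2}(\det H)^{-1/2}.$$
Since $\Pi_n(B_\delta(\theta_n))\to1$, this gives (2.3) and then (2.2). Scheffé's lemma gives (2.1). ∎

## S2. Proof of the exact criterion

Without loss of generality, $\theta_0=0$ and $G\ge1$. Choose $\lambda>0$ with $f(\theta)\ge\lambda|\theta|^2$ on $K$. For $Q\in\mathcal Q$, Cauchy–Schwarz gives
$$|f_Q(\theta)-f(\theta)|\le\chi(Q)\|G\|_2|\theta|,\qquad\text{and so}\qquad|c|\le\chi(Q)\|G\|_2/\lambda\tag{S2.1}$$
for every minimizer $c$ of $f_Q$ on $K$.

Let $P_n$ be the empirical measure. The strong law and the boundedness of $P_nG$ show that $f_n\to f$ uniformly on $K$ almost surely. Hence $\theta_n\to0$, and $\Pi_n$ concentrates at $0$ (Miller, 2021, Theorem 3, applied on $K$).

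Since $\Lambda_k(\varepsilon)$ is nondecreasing in $\varepsilon$, statement (a) is equivalent to $\sum_ke^{-a\Lambda_k(\varepsilon)}<\infty$ for all $a,\varepsilon>0$. The same remark applies to (4.1). By *block $k$* we mean the range $4^k\le n<4^{k+1}$.

### S2.1 Supporting results

**Lemma S1.** *For each $\varepsilon>0$ there is $\kappa>0$ with the following property. Let $\phi\ge0$ be defined on the closed unit ball, with $\phi(0)=0$ and $\sup_x|\phi(x)-\frac12x^{\mathsf T}Hx|>\varepsilon$. Then $|\Delta\phi(u,v)-v^{\mathsf T}Hv|>\kappa$ for some $u,v$ with $|u\pm v|\le1$.*

*Proof.* Put $e(x)=\phi(x)-\frac12x^{\mathsf T}Hx$, and suppose $|\Delta e|\le\kappa$ throughout. Let $|x|\le1$, $j\in\mathbb N$ and $v=x/j$. We have $e(\pm v)\ge-\|H\|/(2j^2)$ and $|e(v)+e(-v)|\le\kappa$, so $|e(v)|\le\kappa+\|H\|/(2j^2)$.

Summing second differences gives $|e(jv)-je(v)|\le\kappa j(j-1)/2$. Hence $|e(x)|\le\|H\|/j+\kappa j^2$. This is at most $\varepsilon$ if $j$ is chosen large and then $\kappa$ small. ∎

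**Lemma S2.** *Let $(\mathcal G_j)$ be a filtration and let $A_j\in\mathcal G_{j+1}$. Suppose $w_j\ge0$, $\sum_jw_j=\infty$, and each event $B_j=\{\mathbb P(A_j\mid\mathcal G_j)\ge w_j\}$ has probability at least $p>0$. Then $\mathbb P(A_j\text{ infinitely often})\ge p$.*

*Proof.* If $E=\{\sum_jw_j\mathbf 1_{B_j}\le M\}$ had probability greater than $1-p$, then $M\ge\sum_jw_j\mathbb P(B_j\cap E)=\infty$. So $\sum_j\mathbb P(A_j\mid\mathcal G_j)=\infty$ with probability at least $p$. Apply Lévy's conditional Borel–Cantelli lemma. ∎

We use three results on empirical processes. Let $\mathcal F$ be a pointwise measurable class of centered functions with envelope $\Gamma$ and variances at most $\sigma^2\le\|\Gamma\|_2^2$. Put $Z_N=\sup_{\psi\in\mathcal F}|\sum_{i\le N}\psi(X_i)|$. Let $\mathsf N(\tau,\mathcal F)$ be the supremum, over finitely supported laws $\nu$, of the $L^2(\nu)$ covering number at radius $\tau\|\Gamma\|_{L^2(\nu)}$. Put $\mathsf J(\delta)=\int_0^\delta\sqrt{1+\log\mathsf N(\tau,\mathcal F)}\,d\tau$.

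**(E1)** If $\mathsf N(\tau,\mathcal F)\le C\tau^{-V}$ for $0<\tau<1$, then $\log\mathsf N(\tau,\operatorname{conv}\mathcal F)\le C'\tau^{-2V/(V+2)}$, where $C'$ depends only on $C$ and $V$ (van der Vaart and Wellner, 1996, Theorem 2.6.9).

**(E2)** With $\delta=\sigma/\|\Gamma\|_2$ and a universal constant $C$,
$$\frac{\mathrm EZ_N}{\sqrt N}\le C\,\mathsf J(\delta)\|\Gamma\|_2+C\,\frac{\mathsf J(\delta)^2}{\delta^2\sqrt N}\Big(\mathrm E\max_{i\le N}\Gamma(X_i)^2\Big)^{1/2}$$
(Chernozhukov et al., 2014, Theorem 5.2).

**(E3)** If $\Gamma\le b$, then for $x>0$ and a universal constant $C$,
$$\mathbb P\Big(\max_{n\le N}Z_n>C\big(\mathrm EZ_N+\sigma\sqrt{Nx}+bx\big)\Big)\le9e^{-x}.$$
This combines Talagrand's inequality in the form of Bousquet (2002) with the bound $\mathbb P(\max_{n\le N}Z_n>t)\le9\,\mathbb P(Z_N>t/30)$ of Montgomery-Smith (1993).

### S2.2 Approximating the sample by a perturbation of $P$

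Define
$$\eta_k=\big(P\min\{2^{-k}G^3,\,2^kG\}\big)^{1/6},\qquad T_k=\{G\le\eta_k2^k\}.$$
Summing geometric series gives $\sum_k\eta_k^6\le4PG^2$, and $\eta_k\ge2^{-k/6}$ because $G\ge1$. In particular, $\sum_k\exp(-a\eta_k^{-1/2})<\infty$ for every $a>0$.

Take $k$ large enough that $\eta_k\le1$. Off $T_k$, we have $\min\{2^{-k}G^3,2^kG\}\ge\eta_k^22^kG\ge\eta_k^34^k$. Therefore
$$2^kP(G\mathbf 1_{T_k^c})\le\eta_k^4,\qquad4^kP(T_k^c)\le\eta_k^3.\tag{S2.2}$$
The probability that two of the first $4^{k+1}$ observations lie outside $T_k$ is at most $16\eta_k^6$, which is summable. Also, $\max_{i\le n}G(X_i)=o(\sqrt n)$ almost surely. Thus, almost surely and uniformly over block $k$,
$$2^k(P_n+2P)(G\mathbf 1_{T_k^c})\to0.\tag{S2.3}$$

**Lemma S3.** *Let $\gamma\in(0,1)$. Let $0<\rho_k\le\eta_k^{-1/4}$ satisfy $\sum_ke^{-a\rho_k^2}<\infty$ for all $a>0$. Almost surely, the following holds for all large $k$. For every $n$ in block $k$ and every $c\in2^{-k}\mathbb Z^D$ with $|c|\le\rho_k^22^{-k}$, there is $Q\in\mathcal Q$ with $\chi(Q)\le\rho_k2^{-k}$ and*
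$$|(f_n-f_Q)(\theta)-(f_n-f_Q)(c)|\le\gamma\,(4^{-k}+|\theta-c|^2)\qquad(\theta\in K).$$

*Proof.* Note that $\rho_k\to\infty$ and $\rho_k^22^{-k}\to0$, so $c\in K$ for large $k$. Fix $k$ and $c$. With $w=2^k(\theta-c)$, put
$$\psi_\theta=\frac{2^k(\ell_\theta-\ell_c)\mathbf 1_{T_k}}{1+|w|^2},\qquad\bar\psi_\theta=\psi_\theta-P\psi_\theta,\qquad\Gamma=G\mathbf 1_{T_k}+PG.$$
Then $1\le\|\Gamma\|_2\le2\|G\|_2$, and $\Gamma\le2\eta_k2^k$ for large $k$. Further, $|\bar\psi_\theta|\le\Gamma\min(1,1/|w|)$, and $\bar\psi_\theta$ is Lipschitz in $w$ with constant $3\Gamma$. So the class $\{\pm\bar\psi_\theta:\theta\in K\}$ has covering numbers at most $C\tau^{-2D}$, uniformly in $k$ and $c$.

Let $\mathcal C$ be its convex hull. By (E1), every subclass of $\mathcal C$ has $\mathsf J(\delta)\le C\delta^{1/(D+1)}$ for $\delta\le1$. These subclasses are separable for the norm $\sup|\psi|/\Gamma$, so they are pointwise measurable.

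Apply (E2) to $\mathcal F=\{\psi\in\mathcal C:\|\psi\|_2\le\sigma\}$, with $\sigma=\gamma/(2\rho_k)$ and $N=4^{k+1}$. Since $\sigma\to0$ and $\eta_k\rho_k^2\to0$, we get $\mathrm EZ_N=o(2^k)$, uniformly in $c$.

Next apply (E3) with $x=a\rho_k^2$. Here $\sigma\sqrt{Nx}=\gamma\sqrt a\,2^k$ and $bx=o(2^k)$. For a small fixed $a>0$ and all large $k$,
$$\mathbb P\Big(\max_{n\le N}Z_n>\gamma2^{k-1}\Big)\le9e^{-a\rho_k^2}.$$
There are $O(\rho_k^{2D})$ choices of $c$. By Borel–Cantelli, almost surely, for all large $k$, all $c$ and all $n$ in block $k$,
$$2^kP_n\psi\le\gamma/2\qquad(\psi\in\mathcal C,\ \|\psi\|_2\le\sigma).\tag{S2.4}$$

Let $\mathcal B$ be the set of $g$ with $Pg=0$, $|g|\le\frac12$ and $\|g\|_2\le\rho_k2^{-k}$. We claim that for each $\psi\in\mathcal C$ there is $g\in\mathcal B$ with
$$2^k\big(P_n\psi-P(g\psi)\big)\le\gamma/2.\tag{S2.5}$$
If $\|\psi\|_2\le\sigma$, take $g=0$. Otherwise, take $g=\rho_k2^{-k}\psi/\|\psi\|_2$. Then $|g|\le4\eta_k\rho_k^2/\gamma\le\frac12$ for large $k$. Applying (S2.4) to $\sigma\psi/\|\psi\|_2\in\mathcal C$ gives $2^kP_n\psi\le\rho_k\|\psi\|_2=2^kP(g\psi)$. This proves the claim.

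The left side of (S2.5) is affine in each of $g$ and $\psi$, and weakly continuous in $g$. Both $\mathcal B$ and $\mathcal C$ are convex, and $\mathcal B$ is weakly compact in $L^2(P)$. By the Kneser–Fan minimax theorem (see Sion, 1958), a single $g\in\mathcal B$ satisfies (S2.5) for all $\psi\in\mathcal C$.

Put $Q=(1+g)P$. Taking $\psi=\pm\bar\psi_\theta$ gives
$$\big|(P_n-Q)[(\ell_\theta-\ell_c)\mathbf 1_{T_k}]\big|\le\tfrac\gamma2(4^{-k}+|\theta-c|^2).$$
By (S2.3), the contribution of $T_k^c$ is $o(1)\,2^{-k}|\theta-c|$, which is eventually at most the same bound. ∎

### S2.3 Sufficiency

Theorem 2 shows that (b) implies (c). We prove that (a) implies (b).

Fix a small $\varepsilon>0$. Constants $C$ in this subsection do not depend on $\varepsilon$. Choose $j_0$ such that $B_{2^{1-j_0}}(0)\subseteq K$ and $\Lambda_j(\varepsilon)\ge2$ for all $j\ge j_0$. For $k\ge j_0$, set
$$\rho_k^2=\min\Big\{\eta_k^{-1/2},\ \tfrac12\min_{j_0\le j\le k}4^{k-j}\Lambda_j(\varepsilon)\Big\}.$$
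For each $a>0$,
$$\sum_{j\ge j_0}\sum_{m\ge0}e^{-a4^m\Lambda_j(\varepsilon)/2}\le C_a\sum_je^{-a\Lambda_j(\varepsilon)/2}<\infty.$$
So Lemma S3 applies, and we use it with $\gamma=\varepsilon$.

If $\chi(Q)\le\rho_k2^{-k}$, then $d_j(Q)\le\varepsilon$ for all $j_0\le j\le k$. Given $w$ with $|w|\le2^{-j_0}$, use the largest $j\le k$ with $|w|\le2^{-j}$. For large $k$ and any minimizer $c_Q$ of $f_Q$, this gives
$$\big|f_Q(c_Q+w)-f_Q(c_Q)-\tfrac12w^{\mathsf T}Hw\big|\le4\varepsilon(4^{-k}+|w|^2).\tag{S2.6}$$

Let $n$ be in block $k$, with $k$ large. Lemma S3 with $c=0$, together with (S2.1), gives
$$0\ge f_n(\theta_n)\ge\lambda|\theta_n|^2-C\rho_k2^{-k}|\theta_n|-\varepsilon(4^{-k}+|\theta_n|^2).$$
Hence $|\theta_n|\le C\rho_k2^{-k}$. We may therefore apply the lemma again, with $c$ a lattice point nearest to $\theta_n$. It provides $Q$ with $\chi(Q)\le\rho_k2^{-k}$ and
$$|(f_n-f_Q)(\theta)-(f_n-f_Q)(\theta_n)|\le C\varepsilon(4^{-k}+|\theta-\theta_n|^2)\qquad(\theta\in K).\tag{S2.7}$$

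Put $w_0=\theta_n-c_Q$, which tends to zero by (S2.1). By (S2.6) and (S2.7),
$$0\ge f_n(\theta_n)-f_n(c_Q)\ge\tfrac12w_0^{\mathsf T}Hw_0-C\varepsilon(4^{-k}+|w_0|^2).$$
Thus $|w_0|\le C\sqrt\varepsilon\,2^{-k}$. Now apply (S2.6) at $w_0$ and at $w_0+w$, and use (S2.7) once more. For $|w|\le2^{-j_0-1}$, we obtain
$$\big|f_n(\theta_n+w)-f_n(\theta_n)-\tfrac12w^{\mathsf T}Hw\big|\le C\sqrt\varepsilon\,(4^{-k}+|w|^2).$$
Since $4^{-k}\le4/n$, letting $\varepsilon\to0$ along a sequence proves (b).

### S2.4 Necessity

Suppose the series in (a) diverges for some $\varepsilon$. By monotonicity, we may assume $\varepsilon\le\lambda/8$. We show that the functions $F_n$ of (S1.1) almost surely do not converge locally uniformly to $\frac12x^{\mathsf T}Hx$. Then (2.2) fails, because $F_n(x)=\log(q_n(0)/q_n(x))+o(1)$ locally uniformly.

*Step 1: perturbations with quadratic growth.* Choose $j_0$ such that $B_{2^{1-j_0}}(0)\subseteq K$ and $d_j(P)<\varepsilon$ for all $j\ge j_0$. By (S2.1), for each fixed $j\ge j_0$, we have $d_j(Q)\to d_j(P)$ as $\chi(Q)\to0$. Hence $\Lambda_j(\varepsilon)>0$.

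Again by (S2.1), there is $s>0$ such that every $Q$ with $\chi(Q)\le s$ has the following properties. First, $d_{j_0}(Q)\le\varepsilon$. Second, every minimizer $c$ of $f_Q$ satisfies $|c|\le2^{-j_0}$ and
$$f_Q(\theta)-f_Q(c)\ge\tfrac\lambda2|\theta-c|^2\tag{S2.8}$$
for all $\theta\in K$ with $|\theta-c|\ge2^{-j_0}$.

Let $\Lambda_j^*$ be the infimum of $4^j\chi(Q)^2$ over those $Q$ with $\chi(Q)\le s$ for which $j$ is the *first* level after $j_0$ with $d_j(Q)>\varepsilon$. Then $\Lambda_j^*>0$, and
$$\Lambda_k(\varepsilon)\ge\min\Big\{4^ks^2,\ \min_{j_0<j\le k}4^{k-j}\Lambda_j^*\Big\}.$$
If $\sum_je^{-\varepsilon\Lambda_j^*}$ were finite, then $\inf_j\Lambda_j^*>0$, and this bound would make the series in (a) converge. So, for $j$ in an infinite set, we can choose such laws $Q_j$ with
$$\sum_j\exp(-\varepsilon4^j\chi(Q_j)^2)=\infty.\tag{S2.9}$$

Let $c_j$ be a minimizer of $f_{Q_j}$ that witnesses the defect at level $j$. The defects at levels $j_0,\ldots,j-1$ are at most $\varepsilon\le\lambda/8$, and $\frac12w^{\mathsf T}Hw\ge\lambda|w|^2$. So (S2.8) holds for $Q_j$ and $c_j$ whenever $|\theta-c_j|\ge2^{-j}$.

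By Lemma S1, there are $u_j,v_j$ of norm at most one such that
$$\big|4^j\Delta f_{Q_j}(c_j+2^{-j}u_j,2^{-j}v_j)-v_j^{\mathsf T}Hv_j\big|>\kappa,$$
where $\kappa>0$ does not depend on $j$.

*Step 2: a change of measure.* Fix $m$ with $4^{1-m}\le\varepsilon$. For $j>m$, put $n=n_j=2\cdot4^{j-m}$. Under $\tilde{\mathbb P}_j$, let the observations be independent, the first $n/2$ having law $P$ and the next $n/2$ having law $2Q_j-P$. The latter is a probability measure bounded by $2P$, and $\tilde{\mathrm E}_jf_n=f_{Q_j}$. Define
$$Y_j=4^j\Delta f_n(c_j+2^{-j}u_j,2^{-j}v_j)-v_j^{\mathsf T}Hv_j.$$
Under $\tilde{\mathbb P}_j$, its mean exceeds $\kappa$ in absolute value and its variance is at most $4^{m+1}PG^2$. By Cantelli's inequality, $\tilde{\mathbb P}_j(|Y_j|>\kappa/2)\ge p$ for some $p>0$ independent of $j$.

Applying (E2) with $\delta=1$ to each half of the sample gives
$$\tilde{\mathrm E}_j\sup_{\theta\in K,\ |\theta-c_j|\le r}|(f_n-f_{Q_j})(\theta)-(f_n-f_{Q_j})(c_j)|\le Cr/\sqrt n.$$
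Suppose $2^{l-j}<|\theta_n-c_j|\le2^{l+1-j}$ with $l\ge0$. By (S2.8), the supremum with $r=2^{l+1-j}$ is then at least $\frac\lambda24^{l-j}$. By Markov's inequality, this has probability at most $C2^{m-l}$. Summing over $l$, we find $L$, independent of $j$, such that the event
$$A_j=\{|Y_j|>\kappa/2,\ |\theta_n-c_j|\le2^{L-j}\}$$
satisfies $\tilde{\mathbb P}_j(A_j)\ge p/2$.

*Step 3: infinitely many defects.* Let $\mathcal G_j=\sigma(X_i:i\le n_j/2)$, so that $A_j\in\mathcal G_{j+1}$. The measures $\mathbb P$ and $\tilde{\mathbb P}_j$ agree on $\mathcal G_j$. Hence, with $\mathbb P$-probability at least $p/4$, we have $\tilde{\mathbb P}_j(A_j\mid\mathcal G_j)\ge p/4$. On that event, Cauchy–Schwarz gives
$$\mathbb P(A_j\mid\mathcal G_j)\ge(p/4)^2\big(1+4\chi(Q_j)^2\big)^{-n_j/2}\ge(p/4)^2\exp(-\varepsilon4^j\chi(Q_j)^2).$$
By (S2.9) and Lemma S2, with $w_j=0$ at the unused levels, $A_j$ occurs infinitely often with positive probability.

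Put $t=\sqrt{n_j}\,2^{-j}=\sqrt2\,2^{-m}$ and $x_j=\sqrt{n_j}\,(c_j+2^{-j}u_j-\theta_{n_j})$. On $A_j$, we have $|x_j|\le t(2^L+1)$ and
$$|\Delta F_{n_j}(x_j,tv_j)-t^2v_j^{\mathsf T}Hv_j|=t^2|Y_j|>t^2\kappa/2.$$
So locally uniform convergence fails with positive probability. Each $F_n$ is symmetric in $X_1,\ldots,X_n$, so the failure is almost sure by the Hewitt–Savage law.

*Convex losses.* Suppose that (2.1) holds along a sample path with some centers $\theta_n'$. By concentration, $\theta_n'\to0$. For suitable constants $C_n$, the convex functions $x\mapsto nf_n(\theta_n'+x/\sqrt n)-C_n$ then converge locally in measure to $\frac12x^{\mathsf T}Hx$.

Every subsequence has a further subsequence converging almost everywhere, and hence locally uniformly (Rockafellar, 1970, Theorem 10.8). So the whole sequence converges locally uniformly. By convexity, $\sqrt n(\theta_n-\theta_n')\to0$. Therefore $F_n(x)\to\frac12x^{\mathsf T}Hx$ locally uniformly, which we have shown has probability zero. This completes the proof of Theorem 4. ∎

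## S3. Proofs for generalized applications

We keep the notation of Section S2. For $|v|\le1$, evaluate all second differences at $(\theta,2^{-k}v)$. Then $|\Delta\ell|\le2^{1-k}G$, which is at most $2\eta_k$ on $T_k$. Using Cauchy–Schwarz on $T_k$ and (S2.2) off $T_k$, we get
$$4^k|\Delta f_Q-\Delta f|\le2^k\chi(Q)\big(2\eta_k\,4^kP|\Delta\ell|\big)^{1/2}+\eta_k^4.\tag{S3.1}$$

**Proof of Theorem 5.** In case 1, put $\rho_k=\eta_k^{-1/4}$. In case 2, put $\rho_k=M\sqrt{\log k}$, with $M$ arbitrary. Let $\chi(Q)\le\rho_k2^{-k}$, and let $\theta$ be within $2^{-k}$ of a minimizer of $f_Q$.

By (S2.1), $\theta\to0$ uniformly. Since $f$ is $C^2$, we have $4^k\Delta f-v^{\mathsf T}Hv\to0$ uniformly. Also $4^k|\Delta f_Q-\Delta f|\to0$ uniformly. This follows from (S3.1) in case 1, and from the bound $2^k\rho_k\|\Delta\ell\|_2$ in case 2.

By Lemma S1, for each $\varepsilon$ we have $\Lambda_k(\varepsilon)\ge\rho_k^2$ eventually. This gives statement (a) of Theorem 4. ∎

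**Proof of Theorem 6.** We first check Condition 3. A convex function vanishing at the center of a cube has Lipschitz constant, on a smaller concentric ball, bounded by a multiple of its largest absolute value at the vertices. This gives part 1 for small $K$, and part 2 is immediate.

Since $f_n\to f$ uniformly on $K$, the functions $f_n$ eventually exceed a fixed positive constant on $\partial K$. By convexity, the same holds outside $K$. On a small ball around $0$ they are eventually below half that constant, which gives part 3.

*Sufficiency.* Suppose $d_k(Q)>\varepsilon$ and $2^k\chi(Q)\le\eta_k^{-1/4}$. By Lemma S1 and (S2.1), there are $\theta$ and $v$ with
$$2^k|\theta|\le C2^k\chi(Q)+1,\qquad|4^k\Delta f_Q-v^{\mathsf T}Hv|>\kappa.$$
If $|4^k\Delta f-v^{\mathsf T}Hv|\le\kappa/2$, then $4^kP|\Delta\ell|=4^k\Delta f$ is bounded, because $\Delta\ell\ge0$. For large $k$, this contradicts (S3.1). Hence $R_k(\kappa/2)\le C2^k\chi(Q)+1$, and so
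$$\Lambda_k(\varepsilon)^{1/2}\ge\min\{\eta_k^{-1/4},\ (R_k(\kappa/2)-1)/C\}.$$
Thus (4.1) implies (a). If $f$ is $C^2$ near $0$, then $R_k(\varepsilon)\ge c_\varepsilon2^k$ for large $k$, so (4.1) holds.

*Necessity.* Suppose $f$ is differentiable at an interior point $\theta$ of $K$. In each coordinate, the difference between the right and left derivatives of the loss is nonnegative and has mean zero. So the gradient $\dot\ell_\theta$ exists almost surely, and $P\dot\ell_\theta=f'(\theta)$. Such points are dense and include $0$.

As $\theta\to0$ through these points, $\dot\ell_\theta\to\dot\ell_0$ in $L^2(P)$. This follows from continuity of gradients of convex functions (Rockafellar, 1970, Theorem 25.5) and domination by $G$. Also, $|f'(\theta)|\le C|\theta|$, because $f$ is convex and $0\le f(\theta)\le C|\theta|^2$.

By truncating and centering $\dot\ell_0$, choose a bounded centered vector function $\zeta$ with $P(\dot\ell_0\zeta^{\mathsf T})$ nonsingular. For differentiability points $\theta$ near $0$, set
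$$g=-\zeta^{\mathsf T}\big[P(\dot\ell_\theta\zeta^{\mathsf T})\big]^{-1}f'(\theta),\qquad Q=(1+g)P.$$
Then $|g|\le C|\theta|$ and $f_Q'(\theta)=0$. So $Q\in\mathcal Q$, and $\theta$ minimizes $f_Q$. Since $\Delta\ell\ge0$, we also have $|\Delta f_Q-\Delta f|\le C|\theta|\,\Delta f$.

Therefore there is $s>0$, depending on $\varepsilon$, such that for $|\theta|<s$,
$$|4^k\Delta f-v^{\mathsf T}Hv|>\varepsilon\quad\Longrightarrow\quad|4^k\Delta f_Q-v^{\mathsf T}Hv|>\varepsilon/2\quad\Longrightarrow\quad d_k(Q)>\varepsilon/4.$$
By continuity of $f$ and density of the differentiability points, for large $k$,
$$R_k(\varepsilon)\ge\min\{2^ks,\ \Lambda_k(\varepsilon/4)^{1/2}/C\}.$$
Thus (a) implies (4.1). Theorem 4 completes the proof. ∎

## S4. Proof for standard posteriors

Here $\|\cdot\|$ is the norm of $L^2(\mu)$, and $L_n(\theta)=\prod_{i\le n}p_\theta(X_i)$. Consider the joint law under which $\theta_0\sim\Pi$ and, given $\theta_0$, the data are i.i.d. from $P_{\theta_0}$. We use two martingale facts.

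**(M1)** If $\phi$ is $\Pi$-integrable, then $\int\phi\,d\Pi_n\to\phi(\theta_0)$ almost surely. This is Doob's (1949) theorem, and it uses identifiability. Applying it to $|\phi-t|$ for rational $t$ gives $\int|\phi-\phi(\theta_0)|\,d\Pi_n\to0$ almost surely.

**(M2)** If $\Phi_n(\theta,X_1,\ldots,X_n)\in[0,1]$ and $\Phi_n(\theta_0,X_1,\ldots,X_n)\to0$ almost surely, then $\int\Phi_n\,d\Pi_n\to0$ almost surely. This is dominated convergence for conditional expectations (Blackwell and Dubins, 1962, Theorem 2).

*Step 1: reductions.* Cover $\Theta$ by countably many open balls $B$ with $\bar B\subset\Theta$. Let $\Pi_n^B$ be the posterior for the uniform prior on $B$. By (M1), for $\Pi$-almost every $\theta_0\in B$, almost surely,
$$\Pi_n(B)\to1,\qquad\int|\pi-\pi(\theta_0)|\,d\Pi_n^B\to0,\qquad\pi(\theta_0)>0.$$
Since $\Pi_n(\cdot\mid B)$ has density proportional to $\pi$ with respect to $\Pi_n^B$, the total variation distance between $\Pi_n$ and $\Pi_n^B$ tends to zero. So we may assume that the prior is uniform on $B$.

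For $M\in\mathbb N$, consider the set of $\theta\in B$ such that, for all $\theta'\in B$,
$$\|s_{\theta'}-s_\theta\|\le M|\theta'-\theta|,\qquad\|s_{\theta'}-s_\theta\|\ge|\theta'-\theta|/M\ \text{ if }|\theta'-\theta|<1/M.\tag{S4.1}$$
These sets are relatively closed, and they cover almost all of $B$. It therefore suffices to treat almost every $\theta_0$ in a compact subset $A$ of one of them, with diameter less than $1/M$.

*Step 2: a square function estimate.* By Kirszbraun's theorem, $s|_A$ extends to an $M$-Lipschitz map $\mathbb R^D\to L^2(\mu)$. Multiplying by a smooth cutoff equal to one on $B$, we obtain a compactly supported Lipschitz map $\tilde s$ with
$$\|s_y-\tilde s_y\|\le2M\operatorname{dist}(y,A)\qquad(y\in B).$$
Its weak gradient $\xi$ has components in $L^2(\mathbb R^D\times\mathcal X)$, where $\mathcal X$ is the sample space. Let $\xi_k$ be the convolution of $\xi$, in the variable $\theta$, with the $\mathcal N(0,4^{-k}I)$ density. For $\theta\in A$, define
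$$e_k(\theta,h)=2^k(s_{\theta+2^{-k}h}-s_\theta)-h^{\mathsf T}\xi_k(\theta)$$
if $\theta+2^{-k}h\in B$, and $e_k(\theta,h)=0$ otherwise. We claim that
$$\sum_k\int_A\|e_k(\theta,h)\|^2\,d\theta\le C(1+|h|)^4.\tag{S4.2}$$

With $\tilde s$ in place of $s$, the expression defining $e_k$ is obtained from $\tilde s$ by the Fourier multiplier
$$2^k\big(e^{i2^{-k}h^{\mathsf T}\omega}-1\big)-ih^{\mathsf T}\omega\,e^{-4^{-k}|\omega|^2/2}.$$
Its modulus is at most $C(1+|h|)^2\,2^k\min(4^{-k}|\omega|^2,1)$. The squares of these bounds sum over $k$ to at most $C(1+|h|)^4|\omega|^2$. So Plancherel's theorem gives (S4.2) for $\tilde s$.

To pass from $\tilde s$ to $s$, put $y=\theta+2^{-k}h$ and note that $\operatorname{dist}(y,A)\le2^{-k}|h|$. The additional error is at most
$$4M^2\int_B\ \sum_{k:\,2^k\operatorname{dist}(y,A)\le|h|}4^k\operatorname{dist}(y,A)^2\,dy\le C|h|^2.$$
This proves (S4.2).

By (S4.2), almost every $\theta\in A$ satisfies
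$$\sum_k\int\|e_k(\theta,h)\|^2e^{-a|h|^2}\,dh<\infty\quad\text{for all }a>0.\tag{S4.3}$$
Now apply the Hardy–Littlewood maximal theorem and the Lebesgue differentiation theorem for each fixed $x\in\mathcal X$. For almost every $\theta$, they give
$$\xi_k(\theta)\to\xi(\theta)\quad\mu\text{-a.e.},\qquad\sup_k|\xi_k(\theta)|\in L^2(\mu).\tag{S4.4}$$

Call $\theta\in A$ *good* if (S4.3), (S4.4) and DQM hold at $\theta$. At a good point, $e_k(\theta,h)\to0$ in $L^2(\mu)$ for almost every $h$. Hence $\xi(\theta)=\frac12S_\theta s_\theta$ and $I_\theta=4\int\xi(\theta)\xi(\theta)^{\mathsf T}d\mu$. Moreover, $h^{\mathsf T}I_\theta h\le4M^2|h|^2$.

*Step 3: local shape.* Let the data be drawn from $P_\theta$, with $\theta$ good. Fix $h$ with $\sum_k\|e_k(\theta,h)\|^2<\infty$, which holds for almost every $h$. For $n$ in block $k$, put $t_n=n4^{-k}$ and
$$Y_i=\frac{s_{\theta+2^{-k}h}}{s_\theta}(X_i)-1=2^{-k}\,\frac{h^{\mathsf T}\xi_k+e_k}{s_\theta}(X_i).$$

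The variables $(e_k/s_\theta)(X_i)$ have second moment at most $\|e_k\|^2$, which is summable in $k$. By Markov's and Kolmogorov's inequalities and Borel–Cantelli, almost surely and uniformly over block $k$,
$$4^{-k}\sum_{i\le n}(e_k/s_\theta)^2(X_i)\to0,\qquad2^{-k}\sum_{i\le n}\big\{(e_k/s_\theta)(X_i)-P_\theta(e_k/s_\theta)\big\}\to0.$$
Next, apply the strong law to $\sup_{k\ge k'}|\xi_k-\xi|^2/s_\theta^2$, whose mean tends to zero as $k'\to\infty$ by (S4.4). Together with the preceding display, this shows that almost surely
$$\max_{i\le n}|Y_i|\to0,\qquad\sum_{i\le n}Y_i^2=\tfrac14t_nh^{\mathsf T}I_\theta h+o(1).$$
Finally, $n\,\mathrm EY_i=-\frac n2\|s_{\theta+2^{-k}h}-s_\theta\|^2=-\frac18t_nh^{\mathsf T}I_\theta h+o(1)$.

Expanding $2\sum_i\log(1+Y_i)$ now gives, almost surely,
$$\log\frac{L_n(\theta+2^{-k}h)}{L_n(\theta)}=2^{1-k}h^{\mathsf T}\sum_{i\le n}\Big\{\frac{\xi_k}{s_\theta}(X_i)-P_\theta\frac{\xi_k}{s_\theta}\Big\}-\tfrac12t_nh^{\mathsf T}I_\theta h+o(1).$$
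By Fubini's theorem, almost surely this holds for almost every $h$. Substitute $v=\sqrt{t_n}\,h$, where $1\le t_n<4$, and put $u=\sqrt n\,\theta$. We obtain vectors $a_n(u)$, jointly measurable in $\theta$ and the data, such that almost surely
$$\log\frac{\tilde q_n(u+v)}{\tilde q_n(u)}-a_n(u)^{\mathsf T}v+\tfrac12v^{\mathsf T}I_\theta v\to0\quad\text{locally in measure in }v.\tag{S4.5}$$

Apply (M2) to $\mathbf 1_A(\theta)$ times the standard normal average, over $v$, of the absolute value in (S4.5) truncated at one. On $\{\theta_0\in A\}$, (M1) shows that $\Pi_n(A)\to1$ and that $I_\theta\to I_{\theta_0}$ in posterior probability. Hence condition 2 of Theorem 1 holds almost surely, with $H=I_{\theta_0}$.

The expansion also bounds the density. By the arithmetic–geometric mean inequality, (S4.5) and Fatou's lemma,
$$\liminf_n\frac1{\tilde q_n(u)}\ge\liminf_n\int\frac{\sqrt{\tilde q_n(u+v)\,\tilde q_n(u-v)}}{\tilde q_n(u)}\,dv\ge\int e^{-2M^2|v|^2}dv.$$
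So there is a constant $C_0$ such that, almost surely, $\tilde q_n(\sqrt n\,\theta)\le C_0$ eventually at the true parameter $\theta$. By (M2),
$$\Pi_n\{\theta\in A:\tilde q_n(\sqrt n\,\theta)>C_0\}\to0\quad\text{almost surely}.\tag{S4.6}$$

*Step 4: tightness.* For $\theta,\theta'\in A$, put
$$y=\tfrac12(\theta+\theta'),\qquad\bar s=\tfrac12(s_\theta+s_{\theta'}),\qquad r=\tfrac12\|s_\theta-s_{\theta'}\|.$$
Then $\|\bar s\|^2=1-r^2$, and $r\ge|\theta-\theta'|/(2M)$ by (S4.1). Let $\bar L_n$ and $\bar{\mathbb P}$ be the likelihood and the law of an i.i.d. sequence with density $\bar s^2/\|\bar s\|^2$. Since $\bar s^2\ge s_\theta s_{\theta'}$,
$$\sqrt{L_n(\theta)L_n(\theta')}\le e^{-nr^2}\bar L_n.\tag{S4.7}$$
Call the pair $(\theta,\theta')$ *exceptional at time $n$* if $L_n(y)<\frac12\bar L_n$. We show that exceptional pairs have vanishing posterior mass.

Let $\theta$ be good, and let $\theta'=\theta+2^{-k}h\in A$. Let $\tau$ be the first time in block $k$ at which the pair is exceptional, with $\tau=\infty$ if there is none.

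Under $\bar{\mathbb P}$, the process $(L_n(y)/\bar L_n)^{1/2}$ is a supermartingale, so $\big(1-(L_n(y)/\bar L_n)^{1/2}\big)_+^2$ is a submartingale. Doob's inequality and subadditivity of squared Hellinger distance give
$$\bar{\mathbb P}(\tau<\infty)\le12\cdot4^{k+1}\big\|s_y-\bar s/\|\bar s\|\big\|^2\le48\cdot4^{k+1}\|s_y-\bar s\|^2.$$
The linear terms cancel in $s_y-\bar s=2^{-k}\{e_k(\theta,h/2)-\frac12e_k(\theta,h)\}$. Therefore
$$\bar{\mathbb P}(\tau<\infty)\le C\big(\|e_k(\theta,h/2)\|^2+\|e_k(\theta,h)\|^2\big).\tag{S4.8}$$

Under $P_\theta$, the ratio $W_n=L_n(\theta')/L_n(\theta)$ is a nonnegative supermartingale. By Ville's inequality, on $\{\tau<\infty\}$,
$$\mathrm E_\theta\Big[\sup_{n\ge\tau}\min(1,W_n)\,\Big|\,X_1,\ldots,X_\tau\Big]\le\int_0^1\min(1,W_\tau/t)\,dt\le2\sqrt{W_\tau}.$$
By (S4.7), applied on each event $\{\tau=n\}$,
$$\mathrm E_\theta\big[\sqrt{W_\tau};\,\tau<\infty\big]\le e^{-|h|^2/(4M^2)}\,\bar{\mathbb P}(\tau<\infty).$$
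Combining these bounds with (S4.8) and (S4.3), we find that
$$\sum_k\int_{\{h:\,\theta'\in A\}}\ \max_{n\text{ in block }k}\ \min(1,W_n)\,\mathbf 1\{\text{exceptional at time }n\}\,dh$$
has finite expectation. In particular, its terms tend to zero almost surely.

In the coordinate $h$, the posterior density is $t_n^{D/2}\tilde q_n(\sqrt n\,\theta)W_n$, which is eventually at most $2^DC_0W_n$. Hence, almost surely under $P_\theta$,
$$\Pi_n\{\theta'\in A:\ (\theta,\theta')\text{ is exceptional at time }n,\ L_n(\theta')\le L_n(\theta)\}\to0.$$
By (M2) and symmetry in $\theta$ and $\theta'$, the exceptional pairs in $A\times A$ have $\Pi_n\otimes\Pi_n$ mass tending to zero almost surely.

Now consider a non-exceptional pair in $A\times A$. Put $u=\sqrt n\,\theta$ and $u'=\sqrt n\,\theta'$, and suppose $\tilde q_n(u),\tilde q_n(u')\le C_0$. By (S4.7),
$$\tilde q_n(u)\tilde q_n(u')\le C_0\sqrt{\tilde q_n(u)\tilde q_n(u')}\le2C_0\,\tilde q_n\Big(\frac{u+u'}2\Big)e^{-|u-u'|^2/(4M^2)}.$$
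Integrate over $|u-u'|>R$, and use (S4.6) and $\Pi_n(A)\to1$. Almost surely on $\{\theta_0\in A\}$, for all $R$,
$$\limsup_n\ (\Pi_n\otimes\Pi_n)\{\sqrt n\,|\theta-\theta'|>R\}\le2C_0\int_{|v|>R}e^{-|v|^2/(4M^2)}\,dv.$$
This is condition 1 of Theorem 1. Both conditions of that theorem thus hold almost surely under the joint law on $\{\theta_0\in A\}$. Fubini's theorem completes the proof of Theorem 9. ∎
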